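\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\def\eps{\varepsilon}
\def\Rdb{\mathbb R}
\def\Zdb{\mathbb Z}

\begin{document}
\title[Random embeddings of locally finite metric spaces]{Random embeddings of
locally finite metric spaces into Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short probabilistic proof of the theorem of Baudier
and Lancien that Banach spaces without cotype contain all locally finite metric
spaces with uniformly bounded distortion. The method also yields distortion
$2+\eps$.
\end{abstract}

\subjclass[2020]{46B85 (primary), 46B20, 51F30 (secondary)}

\maketitle

\section{Introduction}\label{intro}

All Banach spaces are real. We write $\ell_\infty^n$ for $\Rdb^n$ with the
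maximum norm and $(e_i)$ for its canonical basis. A Banach space $X$ {\it
uniformly contains the $\ell_\infty^n$'s} if, for some $K\geq 1$ and all $n$,
there is a linear map $T:\ell_\infty^n\to X$ with $\|u\|\leq\|Tu\|\leq K\|u\|$
for all $u$. By the Maurey--Pisier theorem \cite{MP}, these are exactly the
spaces without finite cotype.

\smallskip A metric space $(M,d)$ is {\it locally finite} when its bounded
subsets are finite. We write $M\buildrel {C}\over{\hookrightarrow} X$, and say
that $M$ embeds into $X$ with {\it distortion} at most $C$, if there are a map
$f:M\to X$ and $r>0$ such that
$$\forall s,t\in M,\ \ r\,d(s,t)\leq \|f(s)-f(t)\|\leq Cr\,d(s,t).$$

\medskip F. Baudier and G. Lancien \cite{BL} proved that $M\buildrel
{216}\over{\hookrightarrow} X$ whenever $M$ is locally finite and $X$ uniformly
contains the $\ell_\infty^n$'s. They find copies of $\ell_\infty^n$ in finite
codimensional subspaces of $X$ and arrange them into a finite dimensional
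decomposition by Mazur's lemma. They then glue embeddings of larger and larger
balls by convex combinations, as in \cite{B}, and estimate the resulting map
case by case. M.I. Ostrovskii \cite{O} extended this gluing to show that a
locally finite metric space embeds into an arbitrary Banach space as soon as
its finite subsets do so with bounded distortion. S. Ostrovska and Ostrovskii
\cite{OO} lowered $216$ to $4+\eps$ by gluing along logarithmic spirals.
F. Catrina and Ostrovskii \cite{CO} combined these spirals with a
Brunel--Sucheston extraction to simplify the proof of \cite{O}. Their result
gives $3+\eps$, the best earlier bound that we know of.

In this note we prove the theorem of Baudier and Lancien with no decomposition,
no extraction and no gluing of embeddings. If $t_0,t_1,\dots$ are the points of
$M$, listed by their distance to $t_0$, the embedding is
$$f(t)=\sum_{k\geq 1}\max\big\{\tfrac12 d(t_0,t_k)-d(t,t_k),\,0\big\}\,x_k,$$
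where $x_k\in X$ is a random vertex of a cube of dimension $2k$. The cubes
attached to one annulus of $M$ lie in one copy of some $\ell_\infty^m$, and the
relative position of the different copies is irrelevant. The lower estimate
comes from a single observation: an open ball of radius $1$ contains at most
one point of a $2$-separated set. A different choice of coefficients gives
distortion $2+\eps$.

Several ingredients are borrowed. Coefficients of the above kind go back to the
embeddings into $c_0$ of I. Aharoni \cite{A} and P. Assouad \cite{As}, and all
the proofs mentioned above cut $M$ into annuli. The idea of selecting among
many candidates, instead of building a decomposition, is present in \cite{CO},
where the selection is made by Ramsey's theorem. Small ball estimates followed
by a union bound are a standard tool for random embeddings; see for instance
\cite{HK}. Our contribution is to use random vertices in this problem
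(Lemma \ref{random}).

\section{Results}\label{results}

\begin{Thm}\label{main} Let $X$ be a Banach space that uniformly contains the
$\ell_\infty^n$'s and let $(M,d)$ be a locally finite metric space. Then
$M\buildrel {17}\over{\hookrightarrow} X$.
\end{Thm}

\begin{proof} The first lemma is classical and serves only to make the constant
independent of $X$. We include its proof, which is the blocking argument of
R.C. James \cite{J}.

\begin{Lem}\label{james} For all $\eps>0$ and $n\geq 1$, there is a linear map
$T:\ell_\infty^n\to X$ such that $\|u\|\leq\|Tu\|\leq(1+\eps)\|u\|$ for all
$u$.
\end{Lem}

\begin{proof} Call a linear map $T:\ell_\infty^n\to X$ admissible if
$\|Te_i\|\geq 1$ for all $i$, and let $c_n\geq 1$ be the infimum of the norms
of such maps. By hypothesis, $c=\sup_n c_n$ is finite. Given an admissible $T$
on $\ell_\infty^{n^2}$, split the coordinates into $n$ groups of size $n$. The
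$i$-th group supports a unit vector $u_i$ with $\|Tu_i\|\geq c_n$, so
$e_i\mapsto Tu_i/c_n$ is admissible on $\ell_\infty^n$, with norm at most
$\|T\|/c_n$. Hence $c_n^2\leq c_{n^2}$ for all $n$, which forces $c=1$.

For $0<\delta<1$, we can thus pick an admissible $T$ on $\ell_\infty^n$ with
$\|T\|\leq 1+\delta$. Given $u$, keep a coordinate of largest modulus and
change the signs of all the others, to get a vector $v$. Then
$$2\|u\|\leq\|T(u+v)\|\leq\|Tu\|+(1+\delta)\|u\|.$$
So $T/(1-\delta)$ is as required when $\delta$ is small.
\end{proof}

Choose $t_0\in M$ and put $|t|=d(t,t_0)$. By local finiteness, the points of
$M$ can be listed without repetition in a finite or infinite sequence
$t_0,t_1,\dots$ with $|t_0|\leq|t_1|\leq\cdots$. Let $I$ be the set of nonzero
indices. Below, a maximum over the empty set is $0$.

\begin{Lem}\label{random} Let $\eps>0$ and let $(I_n)_{n\in\Zdb}$ be disjoint
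finite sets with union $I$. Let $(g_k)_{k\in I}$ be real functions on $M$, only
finitely many of which are nonzero at any given point. Then there is a map
$f:M\to X$ such that, for all $k\in I$ and $0\leq j<k$,
\begin{align}
\|f(t_k)-f(t_j)\|&\leq(1+\eps)\sum_{n\in\Zdb}\max_{i\in I_n}
|g_i(t_k)-g_i(t_j)|,\label{up}\\
\|f(t_k)-f(t_j)\|&\geq|g_k(t_k)-g_k(t_j)|.\label{low}
\end{align}
\end{Lem}

\begin{proof} For each nonempty $I_n$, the $\ell_\infty$-sum of the spaces
$\ell_\infty^{2k}$, $k\in I_n$, is a space $\ell_\infty^m$. Let $T_n$ map it
into $X$ as in Lemma \ref{james}. Independently for each $k\in I$, choose
$\sigma_k$ uniformly at random among the $4^k$ vectors of $\{-1,1\}^{2k}$, in
the summand $\ell_\infty^{2k}$. Set
$$x_k=T_n\sigma_k\ \ {\rm for}\ k\in I_n,\qquad f(t)=\sum_{k\in I}g_k(t)\,x_k.$$
The $\sigma_k$, $k\in I_n$, are unit vectors with disjoint supports, so
$\|\sum_{k\in I_n}a_kx_k\|\leq(1+\eps)\max_{k\in I_n}|a_k|$ for all scalars
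$a_k$. Thus (\ref{up}) always holds.

Now fix $j<k$, let $a=g_k(t_k)-g_k(t_j)$, and condition on all the $\sigma_i$
with $i\neq k$. Then $f(t_k)-f(t_j)=ax_k+w$, where the vector $w$ is fixed. The
$4^k$ equally likely values of $x_k$ are at mutual distances at least $2$, so
at most one of them satisfies $\|ax_k+w\|<|a|$. Hence (\ref{low}) fails for the
pair $(j,k)$ with probability at most $4^{-k}$. The probability that it fails
for some pair is at most $\sum_{k\geq1}k4^{-k}=4/9<1$.
\end{proof}

To prove the theorem, take $\eps=1/16$ and
$$I_n=\{k:\ 4^n\leq|t_k|<4^{n+1}\},\qquad
g_k(t)=\max\big\{\tfrac12|t_k|-d(t,t_k),\,0\big\}.$$
If $k\in I_n$ and $g_k(t)\neq0$, then $\frac12|t_k|<|t|<\frac32|t_k|$, and so
$4^n<2|t|<4^{n+2}$. For a given $t$, this allows at most two values of $n$.
Therefore Lemma \ref{random} applies, and the sum in (\ref{up}) has at most
four nonzero terms. Each of them is at most $d(t_k,t_j)$, because the $g_i$ are
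$1$-Lipschitz. Moreover, for $j<k$ we have $d(t_k,t_j)\leq 2|t_k|$, whence
$$g_k(t_k)-g_k(t_j)=\min\big\{\tfrac12|t_k|,\,d(t_k,t_j)\big\}
\geq\tfrac14\,d(t_k,t_j).$$
So (\ref{up}) and (\ref{low}) give
$$\tfrac14\,d(t_k,t_j)\leq\|f(t_k)-f(t_j)\|\leq\tfrac{17}{4}\,d(t_k,t_j),$$
and Theorem \ref{main} is proved.
\end{proof}

The constant can be lowered by changing only $I_n$ and $g_k$. We use
Fr\'echet's distance coordinates, after collapsing the complement of a wide
annulus to a point. A similar collapse is used by N.J. Kalton and Lancien in
\cite[Lemma 2.1]{KL}.

\begin{Prop}\label{two} Under the assumptions of Theorem \ref{main},
$M\buildrel {C}\over{\hookrightarrow} X$ for every $C>2$.
\end{Prop}

\begin{proof} Fix $R>2$ and $\eps>0$. For $n\in\Zdb$, let
$$I_n=\{k:\ R^{2n}\leq|t_k|<R^{2n+2}\},\qquad J_n=(R^{2n-1},R^{2n+3}),$$
and let $h_n(t)$ be the distance from $|t|$ to $\Rdb\setminus J_n$. For
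$k\in I_n$, put
$$g_k(t)=\min\{d(t,t_k)-h_n(t_k),\,h_n(t)\}.$$
Since $h_n$ is $1$-Lipschitz, so is $g_k$, and $|g_k|\leq h_n$. The intervals
$J_n$ with $n$ of a given parity are pairwise disjoint. In particular, Lemma
\ref{random} applies. Let $f$ be the map that it provides.

For $s,t\in M$, the numbers $\Delta_n=\max_{i\in I_n}|g_i(s)-g_i(t)|$ satisfy
$$\Delta_n\leq\min\{d(s,t),\,h_n(s)+h_n(t)\}.$$
We claim that their sum over the $n$ of a given parity is at most $d(s,t)$.
This is clear if at most one term is nonzero. Otherwise there are exactly two
nonzero terms $\Delta_n$ and $\Delta_m$, with $|s|\in J_n$ and $|t|\in J_m$.
Some number between $|s|$ and $|t|$ lies in neither interval, so
$$\Delta_n+\Delta_m\leq h_n(s)+h_m(t)\leq\big||s|-|t|\big|\leq d(s,t).$$
The claim and (\ref{up}) show that $f$ is $2(1+\eps)$-Lipschitz.

Next, let $j<k$ with $k\in I_n$. If $|t|\leq|t_k|$, then
$R^{2n+3}-|t|\geq|t|$, and hence $h_n(t)\geq|t|-R^{2n-1}\geq|t|-|t_k|/R$. It
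follows that
$$h_n(t_j)+h_n(t_k)\geq(1-2/R)(|t_j|+|t_k|)\geq(1-2/R)\,d(t_j,t_k).$$
As $g_k(t_k)=-h_n(t_k)$, inequality (\ref{low}) yields
$$\|f(t_k)-f(t_j)\|\geq\min\{d(t_j,t_k),\,h_n(t_j)+h_n(t_k)\}
\geq(1-2/R)\,d(t_j,t_k).$$
The distortion is therefore at most $2(1+\eps)/(1-2/R)$, which is less than $C$
for $R$ large and $\eps$ small.
\end{proof}

\begin{Rem} For $X=c_0$, Kalton and Lancien \cite[Theorem 2.9 and its
proof]{KL} showed that every $C>1$ works and that $C=1$ does not. Our argument
does not decide whether every $C>1$ works in Proposition \ref{two}. It also
relies on the fact that an $\ell_\infty$-sum of spaces $\ell_\infty^n$ is again
such a space, and we make no claim about the more general theorems of \cite{O}
and \cite{CO}.
\end{Rem}

\end{document}
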